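# A combinatorial description of dual defects of horospherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of dominant weights of a reductive group determines a horospherical variety in a projective space. We compute its dual defect, with no assumption on the singularities, from Cayley decompositions of the set and an explicit list of marked Dynkin diagrams. For a torus this is the theorem of Furukawa and Ito. We also prove the corresponding fibration theorem for horospherical actions of any complexity whose rational quotient is not uniruled.

## 1. Introduction

We work over $\mathbb C$. The *dual defect* of a projective variety $X\subset\mathbb P^N$ with dual variety $X^*$ is $\delta_X=N-1-\dim X^*$, where $\dim\emptyset=-1$.

Let $G$ be a connected reductive group with maximal torus $T$ and simple roots $\Delta$. We identify $\Delta$ with the Dynkin diagram, numbered as in Bourbaki. For a finite set $A$ of dominant weights, choose highest weight vectors $v_u\in V_u$ and put
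$$v=\sum_{u\in A}v_u,\qquad X_A=\overline{G[v]}\subset\mathbb P\Big(\bigoplus_{u\in A}V_u\Big).$$
These are all the equivariantly embedded projective horospherical varieties, normal or not. After replacing $G$ by $G\times\mathbb C^\times$, we assume that a central $\mathbb C^\times$ has weight one on every $V_u$. The *support* $\operatorname{Supp}A$ consists of the $\alpha\in\Delta$ such that $\alpha^\vee$ does not vanish identically on $A$.

Two extreme cases are understood. If $A$ is a single weight, then $X_A$ is a flag variety, and its defect was found by Knop and Menzel [KM]. If $G=T$, then $X_A$ is toric, and Furukawa and Ito [FI, Theorem 1.3] described its defect by Cayley sums of join type. Cattani and Dickenstein [CD] compared that description with other toric formulas, and Selyanin [Se] gave a combinatorial proof of their equivalence together with an optimality criterion. We know of no earlier description for general $G$ and $A$. To give one, we add colors to Cayley sums.

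**Definition 1.1.** A *colored Cayley structure* $\mathcal C$ of $A$ is a partition into nonempty blocks
$$A=\bigsqcup_{\alpha\in I}A_\alpha\sqcup A_1\sqcup\dots\sqcup A_m\qquad(I\subset\Delta,\ m\ge0)$$
such that the characteristic function of each block is the restriction of a linear function, and that of $A_\alpha$ is the restriction of $\alpha^\vee$. The elements of $I$ are the *colors*.

For a block $B$, put $v_B=\sum_{u\in B}v_u$. Let $L_0\subset G$ be the semisimple subgroup with simple roots $\Delta_0=(\Delta\setminus\operatorname{Supp}A)\cup I$. The *core* $X_{\mathcal C}\subset X_A$ is the closure of the set of points $[g\sum_B\lambda_Bv_B]$ with $g\in L_0$ and $\lambda_B\in\mathbb C^\times$.

**Definition 1.2.** Put $J_i=\operatorname{Supp}A_i$ and $J=\bigcup J_i$. We call $\mathcal C$ *of join type* if the following conditions hold.

- **(J1)** The blocks span linearly independent subspaces, and each $A_\alpha$ is a single weight with support $\{\alpha\}$.
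- **(J2)** Each connected component $\Gamma$ of $\Delta$ meets at most one $J_i$.
- **(J3)** Up to isomorphism, each component $\Gamma$ meeting $I$ occurs in Table 1 if $\Gamma\cap J=\emptyset$, and in Table 2 otherwise.

Its *length* is $r=m-1+\sum_{\Gamma\cap I\ne\emptyset}\varepsilon(\Gamma)$.

**Table 1.**

| $\Gamma$ | $I\cap\Gamma$ | $\varepsilon(\Gamma)$ |
|---|---|---|
| $\mathsf A_n$ | $\{1\}$ | $n+1$ |
| $\mathsf A_n$, $n\ge3$ | $\{1,n-1\}$ or $\{1,2,n\}$ | $n$ |
| $\mathsf A_n$, $n\ge4$ | $\{1,2,n-1\}$ | 2 |
| $\mathsf A_n$, $n\ge4$ even | $\{2\}$ | 3 |
| $\mathsf A_n$, $n\ge5$ odd | $\{1,2\}$ or $\{1,n-2\}$ | 3 |
| $\mathsf A_n$, $n\ge5$ odd | $\{1,2,3,n\}$ | 2 |
| $\mathsf A_n$, $n\ge6$ even | $\{1,3,n\}$ | 4 |
| $\mathsf A_n$, $n\ge6$ even | $\{1,n-2,n-1\}$ | 2 |
| $\mathsf B_3$; $\mathsf B_4$; $\mathsf B_5$ | $\{1,3\}$; $\{4\}$; $\{1,5\}$ | 4; 5; 5 |
| $\mathsf C_n$, $n\ge2$ | $\{1\}$; $\{1,2\}$ | $2n$; 2 |
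| $\mathsf D_4$; $\mathsf D_6$ | $\{1,4\}$; $\{1,6\}$ | 5; 6 |
| $\mathsf D_5$ | $\{5\}$; $\{1,4,5\}$ | 5; 4 |

**Table 2.** In every row $\varepsilon(\Gamma)=1$.

| $\Gamma$ | $I\cap\Gamma$ | $J\cap\Gamma$ |
|---|---|---|
| $\mathsf A_n$, $n\ge3$ | $\{1,n\}$ | $\{k\}$, $1<k<n$ |
| $\mathsf A_n$, $n\ge3$ odd | $\{2\}$ | $\{1\}$ or $\{n\}$ |
| $\mathsf A_n$, $n\ge4$ even | $\{1,2\}$ or $\{1,n-2\}$ | $\{n\}$ |
| $\mathsf B_3$ | $\{3\}$ | $\{1\}$ |
| $\mathsf D_n$, $n\ge4$ | $\{1\}$ | $\{n\}$ |

A *standard subgroup* is a subgroup $G'=T'L'$, where $L'$ is the semisimple subgroup with simple roots $\Delta'$, $\Delta\setminus\operatorname{Supp}A\subset\Delta'\subset\Delta$, and the subtorus $T'\subset T$ contains the central $\mathbb C^\times$ and the coroots of $\Delta'$. Let $A'$ be the set of restrictions to $T'$ of the elements of $A$. We identify $X_{A'}$ with $\overline{G'[v]}\subset X_A$. Its codimension is
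$$c=\operatorname{rk}A-\operatorname{rk}A'+\#\{\text{positive roots outside the span of }\Delta'\}.$$

Our main result is the following.

**Theorem 1.3.** *For every $G$ and $A$ there are a colored Cayley structure $\mathcal C$ of $A$ and a standard subgroup $G'$ with the following properties.*

*(a) The restrictions of the blocks form a colored Cayley structure of $A'$ for $G'$, with the same colors, which is of join type.*

*(b) If $r$ is its length, then $\delta_{X_A}=r-c$.*

*(c) For any pair $(\widetilde{\mathcal C},\widetilde G')$ satisfying (a) and (b),*
$$X_{\mathcal C}\subset X_{\widetilde{\mathcal C}}\subset X_{\widetilde A'}\subset X_{A'}.$$
*In particular $c\le\tilde c$ and $r\le\tilde r$.*

**Corollary 1.4.** *The defect $\delta_{X_A}$ is the maximum of $r-c$ over all pairs satisfying (a).*

For $G=T$ there are no colors, and these statements are [FI, Theorem 1.3 and Corollary 1.5]. Table 1 contains the defective flag varieties of Picard number one, along with many varieties that are not homogeneous. Table 2 records a phenomenon that occurs in neither extreme case.

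**Example 1.5.** Let $1<k<n$, and consider the triples $(y,w,\eta)$ where $w$ is a Plücker vector of a $k$-dimensional subspace $W\subset\mathbb C^{n+1}$ and $y\in W\subset\ker\eta$. Their projective closure is always dual defective, by the first row of Table 2. This remains true if $w$ is replaced by any tensor power of $w$.

The geometric form of Theorem 1.3 does not need a dense orbit. An action is *horospherical* if a general stabilizer contains a maximal unipotent subgroup. Every torus action is horospherical. Varieties of join type are defined in Definition 4.4.

**Theorem 1.6.** *Let $G$ act linearly on $\mathbb P^N$, and let $X\subset\mathbb P^N$ be an irreducible $G$-stable variety on which the action is horospherical. Suppose that the rational quotient of $X$ by $G$ is not uniruled (it may be a point). Then there is an equivariant dominant rational map from $X$ to a variety of some dimension $c$, such that the closure of a general fiber is of join type of length $r$, and $\delta_X=r-c$.*

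*If $G$ is a torus, this closure is the join of $r+1$ non-defective varieties lying in independent linear subspaces.*

For a torus with a dense orbit this is [FI, Theorem 1.6]. The statement becomes false if "horospherical" is weakened to "spherical", or if the condition on the quotient is dropped (Example 7.1). We do not obtain a formula for general spherical varieties.

The proof starts as in [FI]: a general contact locus is linear, and so it determines a Cayley structure. The key linear algebra lemma of [FI] does not extend to colored blocks. We replace it by a study of poles along a line in the contact locus. This produces a fiber on which the tangency equations split over the components of the Dynkin diagram. The possible components are then classified using Ein's self-duality of the normal bundle of a contact locus [Ei].

Section 2 contains preliminaries. Section 3 attaches a colored Cayley structure to a linear subvariety, Section 4 constructs the fiber, and Section 5 derives the tables. Theorem 1.3 is proved in Section 6 and Theorem 1.6 in Section 7.

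## 2. Preliminaries

### 2.1. Notations and conventions

From now on we replace projective varieties by their affine cones. For an irreducible closed cone $X\subset V$ and a smooth point $z$, put $N_zX=(V/T_zX)^*$. Let $X^*\subset V^*$ be the closure of the union of these spaces, and put
$$d(X)=\operatorname{codim}X^*=\delta_{\mathbb P(X)}+1.$$
This number does not depend on the ambient space, and it is additive on products of cones.

We call $f\in X^*$ *good* if it is a smooth point of $X^*$. We use the following standard consequences of reflexivity [GKZ, Chapter 1], [Te].

- For good $f$, the *contact space* $Z_f(X)=(T_fX^*)^\perp$ is a linear subspace of $X$ of dimension $d(X)$. A smooth point $z$ belongs to it if and only if $f\in N_zX$.
- For $f\in N_zX$, the Hessian of $f|_X$ on $T_zX$ has corank at least $d(X)$. If $f$ is good, its kernel is $Z_f(X)$.

Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$ and $U=\exp\mathfrak n^+$. For $S\subset\Delta$, let $P_S$ be the standard parabolic subgroup whose Levi factor has simple roots $\Delta\setminus S$. A root *meets* $S$ if its expansion in simple roots involves an element of $S$.

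Given a colored Cayley structure, write $v_\alpha=v_{A_\alpha}$ and $v_i=v_{A_i}$. Let $T_0$ be the largest subtorus of $T$ preserving all the lines $\mathbb Cv_B$. It scales these lines independently. Put $G_0=T_0L_0$ and $O_0=G_0v$. Then $Y_0=\overline{O_0}$ is the cone over the core. We denote its linear span by $V_0$.

### 2.2. Preliminary results on dual defects

The inequality in the next lemma is due to Lanteri and Struppa. For it and for the implication (i)⇒(ii), see also [FI, §6.2].

**Lemma 2.1.** *Let $Y\subset X$ be a subcone of codimension $c$. If $N_zX$ contains a good form at some point $z$ smooth on both cones, then $d(X)\ge d(Y)-c$.*

*Suppose that $X$ has a dense orbit $O$ under a linear group, and that $O'\subset O$ is a smooth dense open subset of $Y$. Then the following are equivalent.*

*(i) $d(X)=d(Y)-c$.*

*(ii) A general $f\in Y^*$ lies in $N_zX$ for some $z\in O'$.*

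*In this case a general $f\in Y^*$ is good for $X$, and $Z_f(X)\subset Z_f(Y)$.*

*Proof.* Let $f\in N_zX$ be good, and let $K$ be the kernel of its Hessian $h$. Linear algebra gives
$$d(Y)\le\operatorname{corank}(h|_{T_zY})\le\dim(K\cap T_zY)+\dim T_zX/(K+T_zY).\tag{2.1}$$
This proves the inequality.

The variety $\mathcal N=\{(z,f):z\in O',\ f\in N_zX\}$ has dimension $\dim V-c$ and maps to $Y^*$. At a general point of $\mathcal N$ the form $f$ is good for $X$, by homogeneity, and the fiber is $Z_f(X)\cap O'$. Under (i), a dimension count shows that the map is dominant, which is (ii).

Under (ii), a general fiber has dimension $d(Y)-c$, and by generic smoothness its tangent space is $K\cap T_zY$. Then (2.1) forces $K\subset T_zY$, which gives (i). The fiber is therefore dense in $Z_f(X)$, and the last assertion follows. ∎

The next lemma is a version of the Cayley trick [GKZ].

**Lemma 2.2.** *Let $O'\subset V'$ be a smooth irreducible locally closed cone. Let $\mathcal W\subset O'\times E$ be a subbundle invariant under scaling of $O'$, and put $X=\overline{\mathcal W}$. Let $\Theta\subset E^*$ be the closure of $\bigcup_x\mathcal W_x^\perp$, and put $D_\theta=\{x\in O':\theta|_{\mathcal W_x}=0\}$. For general $\theta\in\Theta$,*
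$$d(X)=\operatorname{codim}\Theta+d(\overline{D_\theta}),$$
*where the minimum over the components is taken if $D_\theta$ is reducible. A general contact space of $X$ projects into a contact space of $\overline{D_\theta}$.*

*Proof.* By generic smoothness of $\mathcal W^\perp\to\Theta$, the zero scheme $D_\theta$ is smooth. A form $(f,\theta)$ is tangent to $\mathcal W$ at $(x,y)$ exactly when $x\in D_\theta$ and $f|_{T_xO'}=-d_x\langle\theta,\tilde y\rangle$, where $\tilde y$ is a local section through $y$. As $y$ varies, these differentials fill the conormal space of $D_\theta$ in $O'$. Thus the forms $f$ occurring with $\theta$ at $x$ are exactly those tangent to $D_\theta$ at $x$. Both assertions follow. ∎

Let $\mathbb S_n$ be the spinor variety of $\mathsf D_n$. Thus $\mathbb S_3=\mathbb P^3$, and $\mathbb S_4$ is a quadric.

**Theorem 2.3** ([KM]; see also [Te]). *Let $F$ be the flag variety of a fundamental weight of a simple group. Then $d(F)=1$, except that $d(\mathbb P^n)=n+1$, $d(\operatorname{Gr}(2,2k+1))=3$ and $d(\mathbb S_5)=5$. Moreover, $d(\mathbb P^1\times F)=\max\{1,d(F)-1\}$.*

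## 3. Colored Cayley structures induced from planes

Put $S=\operatorname{Supp}A$ and $O=Gv$. There are equivariant maps $\pi:O\to G/P_S$ and $\pi_\alpha:O\to G/P_{\{\alpha\}}$ for $\alpha\in S$. The fiber of $\pi$ through $v$ is $Tv$. The following proposition extends the toric results of [FI, §3] and [IZ].

**Proposition 3.1.** *Let $Z\subset\overline O$ be a linear subspace containing $v$. There is a colored Cayley structure of $A$ with the following properties.*

*(i) Its colors are the $\alpha\in S$ such that $\pi_\alpha$ is nonconstant on $Z\cap O$.*

*(ii) The $A_i$-component of $z\in Z$ is $s_i(z)v_i$, where $s_1,\dots,s_m$ are pairwise distinct linear forms.*

*(iii) Let $\ell$ be a general two-dimensional subspace with $v\in\ell\subset Z$. Every nonzero $z\in\ell$ has the form $g\big(\sum\lambda_\alpha v_\alpha+\sum s_i(z)v_i\big)$ with $g\in L_0$ and all $\lambda_\alpha\ne0$.*

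*In particular $Z\subset Y_0$.*

We call this structure the *type* of $Z$.

*Proof.* If $\dim Z=1$, take one uncolored block. Otherwise define $I$ by (i), and extend $\pi$ to a morphism on $\mathbb P(\ell)$. The degree $b_\alpha$ of $\pi_\alpha$ on this line is positive exactly for $\alpha\in I$. The induced map to $\mathbb P(V_u)$ is a linear projection, so
$$\sum_\alpha\langle u,\alpha^\vee\rangle b_\alpha\le1\qquad(u\in A).$$
Hence $b_\alpha=1$ for $\alpha\in I$, and these $\alpha^\vee$ are the characteristic functions of disjoint sets $A_\alpha$. For each remaining $u$ we have $z_u=s_u(z)v_u$ on $Z$, with $s_u$ linear and $s_u(v)=1$. Group these $u$ into blocks $A_i$ according to $s_u$. The resulting forms $s_i$ have distinct zeros on $\mathbb P(\ell)$.

The curve $\pi(\mathbb P(\ell))$ lies in $L_0P_S/P_S$. Locally on $\ell\setminus0$ we can therefore write $z=g\sum\lambda_uv_u$, with $g\in L_0$ and $\lambda_u$ holomorphic in $z$. Here $\lambda_u=s_i$ for $u\in A_i$. For $u\in A_\alpha$ the function $\lambda_u$ has no zero, because $\ell\to V_u$ is injective.

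Generically $\sum\lambda_uv_u\in Tv$, so each integral relation $\sum n_uu=0$ gives $\prod\lambda_u^{n_u}=1$. Taking orders along $s_i=0$ yields $\sum_{u\in A_i}n_u=0$. Thus the characteristic function of $A_i$ is linear.

Finally, two weights $u,u'\in A_\alpha$ agree on $L_0\cap P_S$. Hence $\lambda_u/\lambda_{u'}$ is a well-defined holomorphic function on $\mathbb P(\ell)$, and it equals its value $1$ at $v$. This proves (iii). ∎

## 4. Cayley structure and contact locus

### 4.1. Reduction to a fiber

We work in the setting of Theorem 1.6, with $G$ containing the scalars and the cone $X$ spanning $V$. Then $X=\overline{G\Xi}$ for an irreducible $T$-stable cone $\Xi\subset V^U$. For Theorem 1.3, take $\Xi=\overline{Tv}$.

Let $A$ be the set of highest weights of $V$, and let $v=\sum v_u$ be a general point of $\Xi$. Then $T_vX=T_v\Xi\oplus\mathfrak n^-v$. Every vector of $V^U$ has the form $hv$ with $h\in\operatorname{End}_G(V)$. Put
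$$\mathfrak e=\{h\in\operatorname{End}_G(V):hv\in T_v\Xi\},\qquad\mathfrak h=\mathfrak t\oplus\mathfrak e,\qquad\mathfrak a=\mathfrak g\oplus\mathfrak e.$$
Since $G$ normalizes $\mathfrak a$, we have $T_zX=\mathfrak az$ for all $z\in Gv$.

Take a general $f\in N_vX$ and put $Z=Z_f(X)$. The rational quotient map is constant on $Z$, for otherwise the quotient would be covered by rational curves. By Rosenlicht's theorem, $Z\subset\overline{Gv}$. There are only finitely many possible types, so the type $\mathcal C$ of $Z$ is independent of the general pair $(v,f)$. By continuity and the action of $G_0$,
$$Z_{f'}(X)\subset Y_0\quad\text{for every }z\in O_0\text{ and every good }f'\in N_zX.\tag{4.1}$$

We now enlarge $Y_0$ by the directions that move a single uncolored block. Let $V^i$ be the sum of the isotypic components with weights in $A_i$. Let $(v-v_i)+F_i$ be the component through $v$ of the fiber of $\Xi\to V/V^i$. Thus $F_i\subset V^i$ is a cone with $T_{v_i}F_i=T_v\Xi\cap V^i$. Put
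$$\Xi_0=\bigoplus_B\mathbb Cv_B,\qquad\Xi_1=\bigoplus_{\alpha\in I}\mathbb Cv_\alpha\times F_1\times\dots\times F_m.$$

**Lemma 4.1.** *We have $\Xi_1\subset\Xi$. As $v$ varies, the cones $\Xi_1$ are the closures of the general fibers of a $T$-equivariant rational map on $\Xi$.*

*Proof.* Let $i\ne j$, and let $\xi_i+\xi_j\in T_v\Xi$ with $\xi_i\in V^i$ and $\xi_j\in V^j$. Choose $h\in\mathfrak e$ with $hv=\xi_i+\xi_j$ that vanishes on the other blocks. From $f(hZ)=0$ we get $f(\xi_i)s_i+f(\xi_j)s_j=0$, so $f(\xi_i)=0$. Since $f$ is general, $\xi_i\in T_vX\cap V^U=T_v\Xi$.

The general tangent spaces to a general fiber of $\Xi\to V/(V^i\oplus V^j)$ therefore split. By dimension, its component through $v$ is the product of its two projections, and hence is a translate of $F_i\times F_j$. So $F_i$ does not change when $v_j$ is replaced by a general point of $F_j$. Nor does it change when $v_i$ moves in $F_i$ or a block is rescaled.

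Moving the blocks one at a time shows that $\Xi_1\subset\Xi$, and that a general point of $\Xi_1$ gives the same $\Xi_1$. The required map is $v\mapsto[\mathbb P(\Xi_1)]$, with values in a Chow variety. ∎

In this subsection, let $J_i$ be the set of $\beta\in S$ such that $\beta^\vee$ vanishes on $A\setminus A_i$. Let $L_1$ be the semisimple subgroup with simple roots $\Delta_1=\Delta_0\cup J_1\cup\dots\cup J_m$. Put
$$Y_1=\overline{L_1\Xi_1},\qquad c=\dim X-\dim Y_1.$$

For $k=0,1$, let $\mathfrak a_k$ be the sum of $\mathfrak n^+$, the root spaces of $L_k$, and $\{h\in\mathfrak h:hv\in T_v\Xi_k\}$. It contains the coroots of $\Delta_k$ and is normalized by $G_0$. Hence $T_zY_k=\mathfrak a_kz$ for $z\in O_0$. Also $\mathfrak a_0V_0=V_0$ and $\dim\mathfrak a/\mathfrak a_1=c$.

**Lemma 4.2.** *Let $x\in\mathfrak a$.*

*(1) If $z\in O_0$ and $xz\in\mathfrak a_kV_0$, then $x\in\mathfrak a_k$.*

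*(2) If $z\in G_0(v-v_i)$ and $xz\in V_0$, then $x\in\mathfrak a_1$.*

*Proof.* We may take $z=v$ in (1), and $z=v-v_i$, $k=0$ in (2). Let $\mathfrak u_k$ be the sum of the root spaces not in $\mathfrak a_k$. Let $x^-\in\mathfrak u_k$ and $h\in\mathfrak h$ be the corresponding components of $x$.

The space $V$ is the direct sum of $\mathfrak u_kV$ and the $L_k$-module generated by $V^U$. The latter contains $\mathfrak a_kV_0$ and $(x-x^-)z$. Thus $x^-z=0$.

The projection $V\to V^U$ along $\mathfrak n^-V$ maps $V_0$ onto $\Xi_0$. It maps $\mathfrak a_kV_0$ into $T_v\Xi_k$, because $T_v\Xi_k$ is the sum of its block components. Hence $hz\in T_v\Xi_k$.

In (1) we get $x^-=0$ and $h\in\mathfrak a_k$. In (2), the roots occurring in $x^-$ do not meet $\operatorname{Supp}(A\setminus A_i)$, so $x^-\in\mathfrak a_1$. Moreover $hv_i=hv-hz\in T_v\Xi\cap V^i$, so $hv\in T_v\Xi_1$. ∎

**Proposition 4.3.** *We have $d(X)=d(Y_1)-c$. A general contact space of $Y_1$ through $v$ lies in $Y_0$ and contains a general contact space of $X$ through $v$.*

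*Proof.* If $d(X)=1$, then $Y_1=X$. Assume $d(X)\ge2$.

By Lemma 4.2(1), the restriction of $f$ to $\mathfrak a_kV_0$ is general among the forms vanishing on $T_vY_k$. In particular $f$ is good for $Y_0$. Put $Z_0=Z_f(Y_0)$. By (4.1) it contains $Z$, and the pairing
$$\mathfrak a\times Z_0\to\mathbb C,\qquad(x,z)\mapsto f(xz)$$
has right kernel $Z$. We show that its left kernel lies in $\mathfrak a_1$. Fix $x$ with $f(xZ_0)=0$, and take $\ell$ as in Proposition 3.1.

**Step 1.** We claim that $xv\in\mathfrak az+V_0$ for every $z\in\ell\cap O_0$.

Let $f'$ vanish on $\mathfrak az+V_0$. For small $t$, the form $f_t=f+tf'\in N_zX$ is good and agrees with $f$ on $V_0$. By (4.1), $Z_{f_t}(X)\subset Z_0$. Choose $v(t)\in Z_{f_t}(X)$ continuously, with $v(0)=v$. Then
$$0=f_t(xv(t))=tf'(xv(t)).$$
Thus $f'(xv)=0$, which proves the claim.

**Step 2.** By Step 1 and Lemma 4.2(1), for $z\in\ell\cap O_0$ there is a unique $y(z)\in\mathfrak a/\mathfrak a_0$ with
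$$y(z)z\equiv xv\pmod{V_0}.$$
The function $y$ is regular there and homogeneous of degree $-1$. By Proposition 3.1(iii), it can have poles on $\ell\setminus0$ only at vectors $z_i$ with $s_i(z_i)=0$. Such a vector satisfies $z_i\in G_0(v-v_i)$ and $z_i+v_i\in O_0$.

At a pole of order $j\ge1$ we have
$$(y_0+ty_1+\cdots)(z_i+tv)\equiv t^jxv\pmod{V_0},\qquad y_0\notin\mathfrak a_0.$$
Setting $t=0$ gives $y_0z_i\in V_0$, so $y_0\in\mathfrak a_1$ by Lemma 4.2(2). If $j\ge2$, the coefficient of $t$ in the $V^i$-component gives $y_0v_i\in V_0$. Then $y_0(z_i+v_i)\in V_0$, contradicting Lemma 4.2(1).

All poles are therefore simple, with residues in $\mathfrak a_1/\mathfrak a_0$. Modulo $\mathfrak a_1$, the function $y$ is a regular section of $\mathcal O_{\mathbb P(\ell)}(-1)\otimes\mathfrak a/\mathfrak a_1$, hence zero. Evaluation at $v$ gives $x\in\mathfrak a_1$.

**Step 3.** It follows that $Z_1=\{z\in Z_0:f(\mathfrak a_1z)=0\}$ contains $Z$ and has dimension $d(X)+c$. This space depends only on the restriction of $f$ to $\mathfrak a_1V_0$, which is general. Hence it is contained in a general contact space of $Y_1$. Since $d(Y_1)\le d(X)+c$ by Lemma 2.1, the two spaces coincide. ∎

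### 4.2. Splitting the tangency equations

**Definition 4.4.** Let $L$ be semisimple, and consider a direct sum of $L$-modules $\bigoplus_{\alpha\in I}V_{\omega_\alpha}\oplus V^1\oplus\dots\oplus V^m$. Let $F_i\subset(V^i)^U$ be irreducible cones stable under the maximal torus. Let $J_i$ be the support of the weights occurring in a general $v_i\in F_i$. We call
$$Y=\overline{L\Big(\bigoplus_{\alpha\in I}\mathbb Cv_\alpha\times F_1\times\dots\times F_m\Big)}$$
*split* if $I,J_1,\dots,J_m$ are disjoint. If (J2) and (J3) also hold, we call $Y$ *of join type*, and define its length as in Definition 1.2.

The cone $Y_1$ is split. We need one further class of split cones. Let $\Gamma$ be a Dynkin diagram with disjoint subsets $I,J_1,\dots,J_m$, each $J_i$ nonempty. The *model*
$$M(\Gamma,I;J_1,\dots,J_m)$$
is the split cone in which $F_i$ is the highest weight line of weight $2\sum_{\beta\in J_i}\omega_\beta$. It has a dense orbit under $L\times(\mathbb C^\times)^{|I|+m}$.

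Because of the factor $2$, no element of $J_i$ can be a color. By Proposition 3.1, the contact spaces through $v$ lie in the core defined by $I$ and the one-element blocks. We call the model *full* if, on a general contact space through $v$, every $\pi_\alpha$ with $\alpha\in I$ is nonconstant and the $s_i$ are distinct.

For a split cone $Y$ and a component $\Gamma$ of its diagram meeting $I\cup\bigcup J_i$, let $M_\Gamma$ be the model defined by $I\cap\Gamma$ and the nonempty $J_i\cap\Gamma$. For $z=\sum z_\alpha+\sum s_iv_i\in O_0$, let $z_\Gamma\in M_\Gamma$ be the point with the corresponding coordinates $z_\alpha$ and $s_i$.

**Lemma 4.5.** *Let $Y$ be split and $f\in N_vY$ general. There are general forms $f_\Gamma\in N_{v_\Gamma}M_\Gamma$ such that, for $z\in O_0$,*
$$z\in Z_f(Y)\iff z_\Gamma\in Z_{f_\Gamma}(M_\Gamma)\text{ for all }\Gamma.$$
*In particular, every $M_\Gamma$ is full if $Y=Y_1$ or if $Y$ is a full model.*

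*Proof.* We have $T_zY=\mathfrak lz+\sum\mathbb Cz_\alpha+\sum T_{v_i}F_i$, and $f$ vanishes on the last sum. So $f$ is tangent at $z$ exactly when, for each $\Gamma$,
$$f(z_\alpha)=0\quad(\alpha\in I\cap\Gamma),\qquad\sum_{\alpha\in I\cap\Gamma}f(xz_\alpha)+\sum_is_if(xv_i)=0\quad(x\in\mathfrak l_\Gamma).$$
These equations involve only the forms $f|_{V_{\omega_\alpha}}$ and the forms $x\mapsto f(xv_i)$ on $\mathfrak l_\Gamma/\mathfrak p_{J_i\cap\Gamma}$. Since $x\mapsto xv_i$ embeds $\mathfrak l/\mathfrak p_{J_i}$ in $V^i/(V^i)^U$, these data are arbitrary, subject only to the equations at $z=v$. The same description holds for $M_\Gamma$, which proves the equivalence. The last assertion follows, using Proposition 4.3 for $Y_1$. ∎

## 5. Classification of full models

### 5.1. Models without uncolored blocks

Put $d(\Gamma,I)=d(M(\Gamma,I))$. Write the anticanonical class of $L/P_I$ as $\sum_{\alpha\in I}\kappa_\alpha\omega_\alpha$. Thus $\kappa_\alpha=2-\sum_\gamma\langle\gamma,\alpha^\vee\rangle$, where $\gamma$ runs over the positive roots not meeting $I$. Define
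$$e(\Gamma,I)=\sum_{\alpha\in I}(2\kappa_\alpha-1)-\dim L/P_I.$$

**Lemma 5.1.** *If $I\neq\emptyset$ and $M=M(\Gamma,I)$ is full, then $d(\Gamma,I)=e(\Gamma,I)\ge2$.*

*Proof.* We follow Ein's argument [Ei]. By Proposition 3.1, $\ell\setminus0$ lies in the dense orbit, and each $\pi_\alpha$ has degree one on $\mathbb P(\ell)$. The spaces $T_zM$ form a bundle $\mathcal T$ on this line, with an exact sequence
$$0\to\mathcal O(-1)^{|I|}\to\mathcal T\to\pi^*T_{L/P_I}(-1)\to0.$$
Hence $\deg\mathcal T=\sum\kappa_\alpha-\dim M$. The Hessian is a nondegenerate $\mathcal O(-1)$-valued form on $\mathcal T/Z$, so $2\deg\mathcal T=d(M)-\dim M$. Now use $\dim M=|I|+\dim L/P_I$. ∎

In type $\mathsf A$ we encode $I$ by the successive dimension jumps of a flag, up to reversal. For instance, $(1,p,2)$ means $I=\{1,n-1\}$ with $n=p+2$.

**Proposition 5.2.** *Up to isomorphism, the connected pairs $(\Gamma,I)$ with $e\ge2$, and their values of $d$, are those of Table 3.*

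**Table 3.**

| $(\Gamma,I)$ | $e$ | $d$ |
|---|---|---|
| $(1,p)$ | $p+1$ | $p+1$ |
| $(2,p)$ | 3 | 3 for odd $p$, otherwise 1 |
| $(1,p,1)$ | $2p+1$ | 1 |
| $(1,p,2)$, $(1,1,p,1)$ | $p+2$ | $p+2$ |
| $(1,p,3)$, $(1,1,p)$ | 3 | 3 for even $p$, otherwise 1 |
| $(1,2,p,1)$ | 4 | 4 for odd $p$, otherwise 2 |
| $(1,3,3,1)$; $(1,3,4,1)$ | 3; 2 | 2 |
| $(1,1,p,2)$ | 2 | 2 |
| $(1,p,1,2)$ | 2 | 2 for odd $p$, otherwise 1 |
| $(1,1,1,p,1)$ | 2 | 2 for even $p$, otherwise 1 |
| $(3,3)$, $(1,2,4)$, $(2,p,2)$, $(1,1,p,1,1)$ | 2 | 1 |
| $\mathsf C_n$: $\{1\}$; $\{2\}$; $\{1,2\}$ | $2n$; 2; 2 | $2n$; 1; 2 |
| $\mathsf C_3,\{1,3\}$ | 2 | 1 |
| $\mathsf B_n,\{1\}$; $\mathsf D_n,\{1\}$ | $2n-2$; $2n-3$ | 1 |
| $\mathsf B_n,\{n\}$ and $\mathsf D_{n+1},\{n+1\}$, $n=3,\dots,6$ | 5, 5, 4, 2 | 1, 5, 1, 1 |
| $\mathsf B_n,\{1,n\}$, $n=3,\dots,7$ | 4, 5, 5, 4, 2 | 4, 1, 5, 1, 1 |
| $\mathsf D_n,\{1,n\}$, $n=4,\dots,8$ | 5, 6, 6, 5, 3 | 5, 2, 6, 2, 2 |
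| $\mathsf D_n,\{n-1,n\}$, $n=4,5,6$ | 5, 4, 2 | 5, 1, 1 |
| $\mathsf D_n,\{1,n-1,n\}$, $n=4,5,6$ | 4, 4, 3 | 1, 4, 1 |
| $\mathsf G_2,\{1\}$; $\mathsf F_4,\{4\}$; $\mathsf E_6,\{1\}$; $\mathsf E_7,\{7\}$ | 4; 6; 7; 8 | 1 |
| $\mathsf E_6,\{1,6\}$ | 6 | $\le2$ |

*Proof.* Steps 1–3 compute $e$, and Steps 4–5 compute $d$.

**Step 1: type $\mathsf A$.** Let the end entries be $a\le b$. Suppose there are $t$ middle entries, with sum $s$ and second elementary symmetric function $s_2$. Then
$$e=3-t-(a-2)(b-2)+(4-a-b)s-s_2.$$
This settles $t=0$. For $t\ge1$ and $a\ge2$ it leaves only $(2,p,2)$. For $a=1$ it reads $e=4-t+(3-b)(s-1)-s_2$, which settles $t=1$.

For $t=2$ we need $b\le2$. With middle entries $p,q$, we get $e=4-(p-2)(q-2)$ for $b=1$ and $e=2-(p-1)(q-1)$ for $b=2$. For $t=3$, the inequality $s_2\ge2s-3$ forces $b=1$ and two middle entries equal to $1$. For $t\ge4$, the inequality $s_2\ge3s-6$ gives $e\le0$.

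**Step 2: types $\mathsf B,\mathsf C,\mathsf D$.** Consider isotropic flags with jumps $(a_1,\dots,a_k)$ in a space of dimension $2a+\nu$, where $a=\sum a_i$. Put
$$F=4a-2a_1-2a_k-k+1-\sum_{i<j}a_ia_j.$$
Then
$$e-F=\begin{cases}2a_k+1-(a-2)\nu-a(a+1)/2&\text{symplectic},\\ 2a_k-3-(a-2)\nu-a(a-1)/2&\text{orthogonal},\ \nu\ge3,\\ 4a_k+2-a(a+3)/2&\text{orthogonal},\ \nu=2,\\ 4a_k-1-a(a+1)/2&\text{orthogonal},\ \nu=1,\\ 4a_k-5-a(a-1)/2&\text{orthogonal},\ \nu=0,\ a_k\ge2.\end{cases}$$
Unless the jumps are $(a)$ or $(1,a-1)$, we have $a_k\le a-2$ and $F+2a_k\le2a-1$, and each line gives $e\le0$. In the two remaining cases $F=0$ and $F=a$ respectively, and substitution gives the table.

**Step 3: exceptional types.** Let $\Phi_K^+$ denote the positive roots of a subdiagram $K$. Summing over the components $K$ of $\Gamma\setminus I$, we have
$$e=3|\Gamma|-|\Phi_\Gamma^+|+\sum_K\varphi(K),\qquad\varphi(K)=|\Phi_K^+|-3|K|-2\sum_{\alpha\notin K}\sum_{\gamma\in\Phi_K^+}\langle\gamma,\alpha^\vee\rangle.$$
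So we need $\sum\varphi(K)\ge2,14,20,44,98$ for $\mathsf G_2,\mathsf F_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$ respectively.

In $\mathsf G_2$, $\varphi(\{1\})=0$ and $\varphi(\{2\})=4$. In $\mathsf F_4$, the sum is $18,12,12$ for $\Gamma\setminus I=\mathsf B_3,\mathsf C_3,\mathsf B_2$, and at most $5$ otherwise.

In $\mathsf E_n$, the sum is at most $11$ if $I$ contains the branch node. Otherwise let $K_0$ be the component containing that node. The other components contribute at most $0,2,5$ for $n=6,7,8$, and there are none when $|K_0|=n-1$. The maximal values of $\varphi(K_0)$ are as follows.

- In $\mathsf E_6$ they are $18,24,25$ for the types $\mathsf A,\mathsf D_4,\mathsf D_5$.
- In $\mathsf E_7$ they are $28,24,41,42,50$ for the types $\mathsf A,\mathsf D_4,\mathsf D_5,\mathsf D_6,\mathsf E_6$.
- In $\mathsf E_8$ the value is $96$ for $\mathsf E_7$ and at most $63$ otherwise.

This leaves exactly the listed pairs.

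**Step 4: reduction to flag varieties.** Theorem 2.3 gives $d$ when $|I|=1$. We have $M(\mathsf D_n,\{n-1,n\})=M(\mathsf B_n,\{n\})$, and $M(\mathsf C_n,\{1,2\})$ is the cone over a general hyperplane section of $\operatorname{Gr}(2,2n+1)$; see [Pa]. A general hyperplane section lowers a positive defect by one [Ei], so both cases are settled.

Next we apply Lemma 2.2. Let $W$ be the subspace following the line in the flag, and put $H=\ker\theta$. By convention $d(a,0)=1$, and $(a,0,b)$ denotes the cone over $\mathbb P^1\times\operatorname{Gr}(a,a+b)$.

- For $(1,p,q)$, take the bundle $W$. Then $D_\theta$ is given by $W\subset H$, so $d(1,p,q)=d(p+1,q-1)$.
- For $(1,p,q,1)$, take $W\oplus W^\perp$. Then $\Theta$ is the quadric $\theta(w)=0$, and $D_{(\theta,w)}$ is given by $w\in W\subset H$. So $d(1,p,q,1)=1+d(p,q)$.
- For $(1,p,q,r,1)$, with middle subspaces $W\subset W'$, take $W\oplus W'^\perp$. Now $\Theta$ is the whole space, and $D_{(\theta,w)}$ is given by $W\subset H$ and $w\in W'$. Passing to $W\subset W'\cap H\subset H$ gives $d(1,p,q,r,1)=d(p+1,q-1,r+1)$.
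- For $(1,p,q,2)$, take $W$. Under $\bigwedge^2(H^*\oplus\mathbb C)=\bigwedge^2H^*\oplus H^*$, a Plücker vector of the plane $W'^\perp$ becomes a Plücker vector of its image $R\subset H^*$ together with a vector of $R$. For $q\ge2$, the cone $\overline{D_\theta}$ therefore has type $(p+1,q-1,1,1)$. In particular $d(1,1,q,2)=d(1,1,q-1,2)$. For $q=1$, a second application with the bundle $R$ gives $d(1,p,1,2)=d(2,0,p)$.
- For $(\mathsf B_n,\{1,n\})$, $(\mathsf D_n,\{1,n-1,n\})$ and $(\mathsf C_3,\{1,3\})$, take $W$. Then $\Theta$ is the whole space. The projectivization of $\overline{D_\theta}$ is, respectively, two copies of $\mathbb S_n$, the product $\mathbb P^1\times\mathbb S_n$, and a three-dimensional quadric.
- For $(\mathsf D_n,\{1,n\})$, take $W$. Then $\Theta$ is the quadric cone, and $d=1+d(\mathbb S_{n-1})$.

This reduces everything to Theorem 2.3 and two further cases.

**Step 5: the two further cases.** For $(2,p,2)$, write the space as $E_0\oplus E_1\oplus E_2$, with $E_0=E_2=\mathbb C^2$. Locally, the two subspaces are the graphs of $(x,z):E_0\to E_1\oplus E_2$ and $(z-yx,y):E_0\oplus E_1\to E_2$. Let $s,s'$ be the scaling factors of their Plücker vectors. The linear form
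$$s(\operatorname{tr}z+\det z)-s'\operatorname{tr}(z-yx)$$
is tangent at $x=y=z=0$, $s=s'=1$. Its quadratic part $\operatorname{tr}(yx)+\det z+(s-s')\operatorname{tr}z$ has corank one. Thus $d=1$.

The cone $M(\mathsf E_6,\{1,6\})$ has dimension $26$. It projects to $M(\mathsf E_6,\{1\})$, which has a tangent form $f_1$ with Hessian of rank $16$. The fiber is a nine-dimensional quadric cone, which has a Hessian of rank $8$. The corresponding form extends to a form $f_2$ tangent to $M(\mathsf E_6,\{1,6\})$ after adding a form on $V_{\omega_1}$. For small $t\ne0$, the Hessian of $f_1+tf_2$ has rank at least $24$. Hence $d\le2$. ∎

### 5.2. Models with uncolored blocks

Let $M=M(\Gamma,I;J_1,\dots,J_m)$, with $m\ge1$ and $|I|+m\ge2$. Put
$$M'=M(\Gamma,I;J_1,\dots,J_{m-1}),\qquad M''=M(\Gamma\setminus J_m,I;J_1,\dots,J_{m-1})\subset M'.$$
The codimension $\rho$ of $M''$ in $M'$ is the number of positive roots meeting both $J_m$ and $I\cup J_1\cup\dots\cup J_{m-1}$.

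**Lemma 5.3.** *(1) If $d(M')=d(M'')-\rho$, then $d(M)=d(M')+1$.*

*(2) If $M$ is full, then $d(M')=d(M'')-\rho$ and $M''$ is full.*

*Proof.* Let $O$ and $O''$ be the dense orbits of $M$ and $M''$, and write $v=v'+v_m$. The fiber over $v_m$ of the projection of $O$ to the last summand is $O''+v_m$. So a general $f\in N_vM$ restricts on the other summands to a general $f'\in N_{v'}M''$. For $Z=Z_f(M)$ we claim that
$$Z\cap O''=\{z\in O'':f'\in N_zM'\}.$$
The inclusion $\subset$ follows from $f(\mathfrak gZ)=0$. A point $z$ of the right side lies in the linear space $Z_{f'}(M'')$, which contains $v'$. For small $t$ we thus have $v+tz\in O$ and $f(\mathfrak g(v+tz))=0$. Hence $z\in Z$.

By Lemma 2.1, the equality $d(M')=d(M'')-\rho$ is now equivalent to $Z\cap O''\ne\emptyset$, and in that case this set has dimension $d(M')$. It is open in the hyperplane $Z\cap\{s_m=0\}\subset M''$. This proves (1).

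If $M$ is full, Proposition 3.1(iii) provides a point of $Z\cap O''$. Moreover, $f'$ is tangent to $M''$ at $z-v_m$ whenever $z\in Z\cap O$ and $s_m(z)=1$. So $Z_{f'}(M'')$ contains the projection of $Z$, and $M''$ is full. ∎

**Proposition 5.4.** *Let $M$ be a full model with $\Gamma$ connected. Then $m\le1$. If $I\ne\emptyset$, then $M$ occurs in Table 1 for $m=0$ and in Table 2 for $m=1$.*

*Furthermore, $d(M)=\varepsilon(\Gamma)$ for every model in Table 1, and $d(M)=2$ for every model in Table 2.*

*Proof.* **The case $m=0$.** By Lemma 5.1 we need the entries of Table 3 with $d=e$. These are the entries of Table 1 and $(1,3,4,1)$. The latter is not full: since $d(3,4)=1$, Lemma 2.2 shows that its middle subspace is constant on a general contact space.

**The case $m=1$, $I\ne\emptyset$.** Put $J=J_1$. Let $\sigma\ge1$ be the amount by which $\sum_{\alpha\in I}\kappa_\alpha$ drops when $J$ is deleted from $\Gamma$. Then
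$$e(\Gamma,I)=e(\Gamma\setminus J,I)+2\sigma-\rho.$$
Lemmas 5.1 and 5.3 give
$$e(\Gamma,I)-d(\Gamma,I)=2\sigma.\tag{5.1}$$
We inspect the entries of Table 3 for which $e-d$ can be positive and even.

- For $(2,p)$ or $(1,2,p,1)$ with $p$ even, and for $(1,p,3)$ or $(1,1,p)$ with $p$ odd, we need $\sigma=1$. Apart from $(1,1,1)$, which has no free node, a node of $J$ between two colors would lower two of the $\kappa_\alpha$. So $J$ is a single end node outside $I$. This gives rows 2 and 3 of Table 2.
- For $(1,p,1)$ we need $\sigma=p$, while $\sigma=p+\max J-\min J$. This gives row 1.
- For $(\mathsf B_3,\{3\})$, the number $\kappa_3$ must drop from $6$ to $4$. This gives row 4.
- For $(\mathsf D_n,\{1\})$, which includes $(\mathsf D_4,\{4\})$ by triality, $\kappa_1$ must drop from $2n-2$ to $n$. This gives row 5.
- For $(\mathsf B_4,\{1,4\})$, $(\mathsf D_5,\{1,5\})$, $(\mathsf D_6,\{1,5,6\})$, $(\mathsf E_6,\{1\})$ and $(\mathsf E_6,\{1,6\})$, equation (5.1) requires $\sigma\le2,2,1,3,2$ respectively. Deleting any node outside $I$ already gives $\sigma\ge4,3,3,4,6$.

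Conversely, each entry of Table 2 satisfies (5.1) and $d(\Gamma,I)=1$, and the components of $\Gamma\setminus J$ are in Table 1. Hence $d(M'')-\rho=d(M')=1$, and $d(M)=2$ by Lemma 5.3(1).

**The case $m\ge2$.** Choose two nodes at minimal distance that belong to different $J_i$. Delete the other sets $J_i$ by Lemma 5.3(2), and pass to the component containing the two nodes by Lemma 4.5. We may thus assume $m=2$.

Put $J=J_1\cup J_2$. Let $K_j$ be the components of $\Gamma\setminus J$ meeting $I$. Their models are full, so $d_j=d(K_j,I\cap K_j)\ge2$. Let $\nu_j\ge1$ be the number of nodes of $J$ adjacent to $K_j$, and let $J^\circ$ be the set of nodes of $J$ adjacent to some $K_j$.

Let $\rho_{12}$ count the positive roots meeting both $J_1$ and $J_2$. Let $\rho_i$ count those meeting $I$ and $J_i$ but not $J_{3-i}$. Deleting $J_2$ and then $J_1$ gives
$$d(M)=2+\sum_jd_j-\rho_1-\rho_2-\rho_{12}.$$
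If $I=\emptyset$, the first deletion already gives this formula.

Apply the case $m=1$ to the components of $\Gamma\setminus J_1$ and of $\Gamma\setminus J_2$ that meet both $I$ and $J$. Each contains exactly one node $\beta$ of $J$. Its contribution to $\rho_1+\rho_2$ is $\sum d_j-1$, summed over the $K_j$ adjacent to $\beta$. Therefore
$$d(M)=2+|J^\circ|-\rho_{12}-\sum_j(\nu_j-1)d_j.$$

The sum of the simple roots on a path is a root, so $\rho_{12}\ge|J_1||J_2|\ge|J|-1$. If some $\nu_j\ge2$, we obtain $d(M)\le1$.

Otherwise, for each $\beta\in J^\circ$ take a path starting in an adjacent $K_j$, passing through $\beta$, and ending in the other set $J_i$. These paths are distinct, and they differ from the paths with both ends in $J$. Hence $\rho_{12}\ge|J^\circ|+1$, and again $d(M)\le1$. In both cases this contradicts $s_1\ne s_2$. ∎

## 6. Proof of Theorem 1.3

**Proposition 6.1.** *(1) Let $Y$ be of join type of length $r$, and let $f\in N_vY$ be general. Then $Z_f(Y)\cap O_0$ is dense in a linear space of dimension $r+1$. In particular $d(Y)\ge r+1$, with equality if and only if $Z_f(Y)\subset Y_0$.*

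*(2) The cone $Y_1$ of Section 4 is of join type. If $r$ is its length, then $d(Y_1)=r+1$ and $d(X)=r+1-c$.*

*Proof.* (1) We count dimensions by Lemma 4.5 and Proposition 5.4. The $m$ coordinates $s_i$ are free. A component not meeting $I$ imposes no condition. A component from Table 1 adds $\varepsilon(\Gamma)$ dimensions. A component from Table 2 has a two-dimensional contact space mapping onto its coordinate $s_i$, so it adds one dimension.

(2) By Lemma 4.5 and Proposition 5.4, $Y_1$ satisfies (J2) and (J3). Now combine (1) with Proposition 4.3. ∎

*Proof of Theorem 1.3 and Corollary 1.4.* Let $X$ be the cone over $X_A$. For any pair satisfying (a), the cone over $X_{A'}$ is of join type, because (J1) makes $\overline{T'v}$ the product of its block components. Lemma 2.1 and Proposition 6.1(1) give $\delta_{X_A}\ge r-c$.

Let $\mathcal C$ be the type of a general contact space $Z$ through $v$. Let $T'$ be the subtorus with Lie algebra $\{h\in\mathfrak t:hv\in T_v\Xi_1\}$, and put $G'=T'L_1$. Here $F_i$ is the orbit closure of $v_i$ under the subtorus fixing all the other blocks. Hence $\overline{T'v}=\Xi_1$ and $\overline{G'v}=Y_1$, and (J1) holds. Proposition 6.1(2) proves (a) and (b), and the corollary follows.

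For (c), take another pair satisfying (a) and (b), and let $\widetilde Y$ be the cone over $X_{\widetilde A'}$. Both inequalities in
$$d(X)\ge d(\widetilde Y)-\tilde c\ge\tilde r+1-\tilde c$$
are equalities. By Lemma 2.1, $Z$ lies in the contact space of a good form for $\widetilde Y$. By Proposition 6.1(1) and continuity, $Z$ therefore lies in the cone over $X_{\widetilde{\mathcal C}}$.

By Proposition 3.1(i), each color of $\mathcal C$ is then a color of $\widetilde{\mathcal C}$, necessarily with the same block. On any other block of $\widetilde{\mathcal C}$ the forms $s_u$ coincide, so this block is contained in some $A_i$. Thus $X_{\mathcal C}\subset X_{\widetilde{\mathcal C}}$. The inclusion $X_{\widetilde{\mathcal C}}\subset X_{\widetilde A'}$ follows from (a).

By (J1) and (J2), the coroot of each $\beta\in\widetilde\Delta'\cap S$ is nonzero on only one block of $\widetilde{\mathcal C}$. So either $\beta\in I$, or $\beta^\vee$ vanishes outside some $A_i$. Hence $\widetilde\Delta'\subset\Delta_1$. By (J1), the tangent space of $\widetilde T'v$ at $v$ is the sum of its block components. Each component either equals $\mathbb Cv_\alpha$ with $\alpha\in I$ or lies in some $T_v\Xi\cap V^i$. Hence $\widetilde T'\subset T'$, and $X_{\widetilde A'}\subset X_{A'}$. ∎

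## 7. Geometric description

*Proof of Theorem 1.6.* The map $G\times_{P_S}\Xi\to X$ is birational, since a general point of $X$ determines its image in $G/P_S$. Let $\Xi\dashrightarrow\Xi'$ be the dominant map of Lemma 4.1. The coroots of $\Delta_1$ preserve its fibers. So the action of $T$ on $\Xi'$ extends to $Q=P_{\Delta\setminus\Delta_1}$, with $[Q,Q]$ acting trivially. We obtain an equivariant dominant map
$$X\dashrightarrow G\times_Q\Xi'.$$
It is invariant under scalars, and the closure of its fiber through $v$ is $Y_1$. Proposition 6.1(2) gives the first assertion.

If $G$ is a torus, then $Y_1=F_1\times\dots\times F_m$ and $\sum d(F_i)=d(Y_1)=r+1=m$. So every $\mathbb P(F_i)$ is non-defective. ∎

**Example 7.1.** Let $X\subset\mathbb P^3$ be the tangent surface of the twisted cubic. Its dual is a curve, so $\delta_X=1$. A fibration as in Theorem 1.6 would satisfy $1+c=r\le2-c$. Then $c=0$, and $X$ itself would be of join type. But a surface of join type of positive length is a cone, and $X$ is not a cone.

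The surface $X$ has a dense spherical orbit under $\mathrm{SL}_2$, and its quotient by a maximal torus is a rational curve. Thus neither hypothesis of Theorem 1.6 can be omitted.
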